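\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,array}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\uo}{\underline{1}}
\newcommand{\cyc}[1]{\langle #1\rangle}
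\newcommand{\principle}[1]{\medskip\noindent{\bf Principle #1:}}

\begin{document}
\title{The hyperbolic Kac-Moody subalgebras of $\mathbf{E_{10}}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that exactly $130$ of the $238$ hyperbolic Kac-Moody algebras of rank at least $3$ are isomorphic to Lie subalgebras of $E_{10}$. They are the symmetrizable ones, with twelve explicit exceptions. No condition is placed on the embeddings. In rank $2$, we show that the ratio of the off-diagonal entries of the Cartan matrix is at most $1241$, that this bound is attained, and that all but finitely many cases are governed by finitely many rational quadratic forms.
\end{abstract}

\maketitle

\section{Introduction}
The hyperbolic Kac-Moody algebras consist of an infinite family in rank $2$ and of $238$ algebras in ranks $3$--$10$, of which $142$ are symmetrizable \cite{class}. The one most studied is $E_{10}$, and one way to approach it is through its Kac-Moody subalgebras. Feingold and Nicolai \cite{fn} constructed many of these from sets of real roots. Viswanath \cite{vis} developed their method and proved that $E_{10}$ contains all the simply laced hyperbolic algebras. There are $23$ of these in ranks $3$--$10$.

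Subalgebras of this kind are called {\em regular}, and their theory goes back to Dynkin \cite{dynkin} and, for Kac-Moody algebras, to Naito \cite{naito}. Felikson and Tumarkin \cite{ft} gave an algorithm which classifies the regular hyperbolic subalgebras of hyperbolic algebras. Their conjugacy classes and their inclusion order were studied further in \cite{pi,rrv}. A regular subalgebra of $E_{10}$ is necessarily simply laced, so these results do not reach the other $215$ algebras. A few of those are obtained at once by folding a simply laced hyperbolic diagram, for instance the hyperbolic extensions of $G_2^{(1)}$ and $F_4^{(1)}$.

Viswanath's paper begins by asking for all the hyperbolic algebras contained in $E_{10}$. We answer this question in every rank $\geq 3$: {\em such an algebra embeds in $E_{10}$ if and only if it is symmetrizable and is not one of twelve exceptions.} To construct the embeddings, we fold diagrams which may be far from hyperbolic, and place them in the root lattice of $E_{10}$ using the arithmetic of quadratic forms. To exclude the remaining algebras, we put an arbitrary embedding in a normal form and appeal to Dynkin's tables. The last section treats rank $2$. There the answer depends on Diophantine equations; we describe its form, but do not obtain an explicit list.

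\section{Hyperbolic diagrams}\label{two}
We work over $\C$ and follow \cite{kac}. Let $B=(b_{ij})$ be an indecomposable, nonsingular $n\times n$ generalized Cartan matrix of indefinite type. The algebra $\g(B)$ is generated by $e_i,h_i,f_i$, subject to
\begin{equation}\label{rel}
[h_i,h_j]=0,\quad [h_i,e_j]=b_{ij}e_j,\quad [h_i,f_j]=-b_{ij}f_j,\quad [e_i,f_j]=\delta_{ij}h_i
\end{equation}
and the Serre relations. It has a unique maximal ideal, which meets the span of the $h_i$ trivially and has infinite codimension. This ideal is zero if $B$ is symmetrizable \cite[\S1.7, Theorem 9.11]{kac}.

For symmetrizable $B$, the {\em labels} are the positive integers $k_i$, with no common factor, such that $(b_{ij}k_j)$ is symmetric. Larger labels belong to shorter roots. We call $B$ {\em Lorentzian} if it is symmetrizable and $(b_{ij}k_j)$ has signature $(n-1,1)$. Subdiagrams inherit their labels from $B$.

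An indecomposable indefinite matrix is {\em hyperbolic} if all its proper connected subdiagrams are of finite or affine type. Such a matrix is nonsingular. Indeed, by \cite[Theorem 4.3]{kac}, the positive and negative parts of a null vector would be supported on two disjoint subdiagrams not of finite type, and each of these would have $n-1\geq2$ vertices. A symmetrizable hyperbolic matrix is Lorentzian, since its form has a positive semidefinite hyperplane.

In a symmetrizable hyperbolic diagram of rank $\geq3$ we have $b_{ij}b_{ji}\leq4$. Hence an edge with $k_i\leq k_j$ has $(b_{ij},b_{ji})=(-1,-k_j/k_i)$, unless it is a {\em double edge}, with $b_{ij}=b_{ji}=-2$. Double edges occur only in rank $3$. A diagram without double edges is determined by its labelled graph, for which we use the following notation.
\begin{itemize}
\item $[k_1,\dots,k_n]$ is a path and $\cyc{k_1,\dots,k_n}$ is a cycle.
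\item $(k;\,\cdots|\cdots|\cdots)$ is a star with centre labelled $k$. Its arms are separated by bars and read outwards.
\item $\{t;k^m\}$ is a cycle of $m$ vertices labelled $k$, with one pendant vertex labelled $t$.
\end{itemize}
An exponent denotes repetition. For example, $B_3=[1,1,2]$, $C_3=[1,2,2]$ and $G_2^{(1)}=[1,1,3]$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l}
rank & diagram\\ \hline
$4$ & $[1,3,3,6]$,\quad $[3,6,6,2]$\\
$5$ & $[1,2,2,4,4]$\\
$6$ & $[1,2,2,2,4,4]$,\quad $[2,2,1,1,1,2]$,\quad $[2,2,2,2,1,1]$\\
$6\leq n\leq10$ & $CE_n=(2;2|2,2|2^{n-5},1)$\\
$10$ & $BE_{10}=(1;1|1,1|1^5,2)$
\end{tabular}
\medskip
\caption{The twelve exceptions}\label{bad}
\end{table}

Our main result is the following.
\begin{theorem}\label{main}
Let $B$ be a hyperbolic generalized Cartan matrix of rank at least $3$. Then $E_{10}$ has a Lie subalgebra isomorphic to $\g(B)$ if and only if $B$ is symmetrizable and does not appear in Table \ref{bad}.
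\end{theorem}

The symmetrizable diagrams which are neither simply laced nor in Table \ref{bad} are listed in Table \ref{good}. The underlining and the diagrams after the colons will be explained in \S\ref{five}. In rank $3$ the enumeration is immediate, as the only constraint on the edges is $b_{ij}b_{ji}\leq4$. It gives $28$ paths and $16$ triangles. The two tables and the $23$ simply laced diagrams give $44,40,20,20,4,5,5,4$ distinct hyperbolic diagrams in ranks $3,\dots,10$. The total is $142$, so by \cite{class} none is missing.

\begin{table}[p]
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|>{\raggedright\arraybackslash}p{0.84\textwidth}}
rank & {\bf Group I} ($57$ diagrams)\\ \hline
$3$ & the $25$ non-simply laced diagrams whose labels lie in $\{1,3\}$, or lie in $\{1,2,4\}$ with no single edge joining two vertices labelled $4$\\
$4$ & $[1,1,1,3]$, $[1,1,2,1]$, $[1,1,2,4]$, $[2,2,1,2]$, $[1,2,1,2]$, $[2,1,2,4]$, $[1,2,4,2]$,
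$(1;1|2|2)$, $(2;2|1|1)$, $(2;2|1|4)$, $(1;2|2|2)$, $(2;1|1|1)$, $(2;1|1|4)$, $(2;1|4|4)$, $(1;1|1|3)$,
$\{2;1^3\}$, $\{1;2^3\}$, $\{3;1^3\}$,
$\cyc{1,1,1,2}$, $\cyc{1,2,2,2}$, $\cyc{1,2,1,2}$, $\cyc{1,2,4,2}$, $\cyc{1,1,2,2}$\\
$5$ & $[1,1,2,2,1]$, $(1;1|2|1,1)$, $(1;1|1|2,2)$, $(1;1|2|1,2)$, $(1;1|1|1|2)$, $\{2;1^4\}$, $\cyc{1,1,1,2,2}$\\
$6$ & $(1;1|1,1|1,2)$, $(1;1|1|1|1,2)$
\end{tabular}

\bigskip
\begin{tabular}{c|l l}
rank & {\bf Group II} ($43$ diagrams) &\\ \hline
$3$ & $[\uo,4,4]$, $\cyc{\uo,4,4}$ : $4A_2$ & $[\uo,3,6]$ : $3A_3$\\
& $[2,\uo,3]$ : $5A_1$ & $[4,\uo,3]$ : $7A_1$\\
& $[\uo,2,6]$ : $2D_4$ & $[\uo,4,8]$ : $2A_4$\\
& $[\uo,2,8]$ : $2A_2^{(1)}$ & $[\uo,3,12]$ : $3A_2^{(1)}$\\
& $[\uo,4,16]$ : $4A_2^{(1)}$ &\\ \hline
$4$ & $[\uo,3,3,1]$, $[\uo,1,3,3]$, $\cyc{\uo,1,3,3}$ : $E_6^{(1)}$ & $\{\uo;3^3\}$ : $3A_2^{(1)}$\\
& $[\uo,2,2,6]$ : $2D_4^{(1)}$ & $[\uo,2,4,8]$ : $2A_4^{(1)}$\\
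& $[2,\uo,1,3]$ : $2A_1+D_4$ & $[3,\uo,1,3]$ : $3A_1+D_4$\\
& $[\uo,3,3,3]$, $(3;3|3|\uo)$ : $3A_3$ &\\ \hline
$5$ & $(2;2|2|1,\uo)$, $(2;1|2|2,\uo)$ : $D_6^{(1)}$ & $(2;2|4|2,\uo)$ : $D_7^{(1)}$\\
& $(2;\uo|2|2,2)$ : $2A_4$ & $(2;\uo|2|2,4)$ : $A_8$\\
& $[2,2,1,\uo,2]$ : $A_5+2A_1$ & $[\uo,1,2,2,4]$ : $A_6^{(1)}$\\
& $(2;2|2|2|\uo)$ : $2D_4$ & $\{\uo;2^4\}$ : $2A_3^{(1)}$\\
& $\cyc{\uo,1,2,2,2}$ : $A_7$ &\\ \hline
$6$ & $[\uo,1,1,2,2,2]$, $\cyc{\uo,1,1,2,2,2}$ : $E_7^{(1)}$ & $[\uo,1,2,2,2,1]$ : $A_7^{(1)}$\\
& $[\uo,1,1,1,2,2]$, $(1;\uo|1|1,2,2)$ : $E_6^{(1)}$ & $[\uo,1,2,2,2,4]$ : $A_8^{(1)}$\\
& $(2;2|2|2,1,\uo)$, $(2;2|2,1|2,\uo)$ : $D_8^{(1)}$ & $(1;\uo|1,2|1,2)$ : $D_6^{(1)}$\\
& $(2;2|2|2|2,\uo)$ : $2D_4^{(1)}$ &\\ \hline
$n=7,8,9$ & $(1;1|1,\uo|1^{n-5},2)$ : $D_{n-1}^{(1)}$ &
\end{tabular}

\bigskip
\begin{tabular}{c|l}
rank & {\bf Group III} ($7$ diagrams)\\ \hline
$3$ & $[\uo,3,9]$, $[\uo,4,12]$, $[3,6,2]$, $[3,12,4]$\\
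$4$ & $[\uo,2,4,4]$, $[\uo,3,3,9]$\\
$6$ & $(2;2|2,\uo|2,4)$
\end{tabular}
\medskip
\caption{The non-simply laced hyperbolic diagrams that embed}\label{good}
\end{table}

Since the simply laced algebras embed by \cite[Theorem 1]{vis}, theorem \ref{main} follows from the next two statements.

\begin{proposition}\label{exist}
If $B$ appears in Table \ref{good}, then $\g(B)$ embeds in $E_{10}$.
\end{proposition}

\begin{proposition}\label{nonexist}
If $B$ is hyperbolic and not symmetrizable, or appears in Table \ref{bad}, then every homomorphism $\g(B)\to E_{10}$ is zero.
\end{proposition}

We now fix notation for $\g=E_{10}$. Its diagram is the path $-1,0,1,\dots,7$ with a vertex $8$ attached to $5$. We write $\al_i$ for the simple roots, $Q$ for the root lattice, $\Phi$ for the set of roots, $W$ for the Weyl group and $\delta$ for the null root of $E_8^{(1)}$. The invariant form $(\,,)$ identifies the Cartan subalgebra $\h$ with $Q\otimes\C$. The {\em norm} of $\beta$ is $(\beta,\beta)$. The {\em support} of $x\in\g$ is the set of $\beta\in\Phi\cup\{0\}$ at which $x$ has a nonzero component.

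The lattice $Q$ is even and unimodular of signature $(9,1)$. It equals $U\oplus E_8$, where $U=\Z\delta+\Z\al_{-1}$ is a hyperbolic plane. We realize $E_8$ as the set of vectors in $\Z^8\cup(\Z+\frac12)^8$ with even coordinate sum, and write $\ep_i$ for the unit vectors and $\fe_8\subset\g$ for the corresponding subalgebra. All roots have norm at most $2$, and every vector of norm $2$ in $Q$ is a real root \cite[Proposition 5.10]{kac}. As observed in \cite{fn,vis}, it follows that
\begin{equation}\label{obtuse}
[\g_\beta,\g_{-\gamma}]=0\quad\text{for real roots $\beta,\gamma$ with $(\beta,\gamma)\leq0$.}
\end{equation}
The {\em index} of a finite dimensional simple subalgebra of $\g$ is $(h,h)/2$, where $h$ is the coroot of one of its long roots. For subalgebras of $\fe_8$ this is the usual Dynkin index.

\section{Constructing embeddings}\label{three}
We give four principles for constructing embeddings. They rest on two lemmas.

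\begin{lemma}\label{recog}
Let $B$ be Lorentzian. Suppose that $h_i\in Q$ have positive norm, and that $e_i,f_i\in\g$ satisfy \eqref{rel}. Then these elements generate a copy of $\g(B)$.
\end{lemma}
\begin{proof}
Put $\kappa_i=(e_i,f_i)$. Invariance of the form gives
\begin{equation}\label{gram}
(h_i,h_j)=b_{ij}\kappa_j .
\end{equation}
So $\kappa_i>0$, the real span $\fa$ of the $h_i$ has signature $(n-1,1)$, and $\fa^\perp$ is positive definite. By \eqref{rel},
\begin{equation}\label{support}
\supp e_i\ \cup\ -\supp f_i\ \subset\ h_i/\kappa_i+\fa^\perp .
\end{equation}
The positive definite space $\R h_i+\fa^\perp$ contains finitely many roots, all real. Their root spaces and $\h$ span a finite dimensional subalgebra, which acts locally finitely on $\g$. Hence for $j\neq i$, the element $e_j$ is a lowest weight vector of weight $b_{ij}$ in a finite dimensional module for the $i$th copy of $\fsl_2$. The same holds for $f_j$, with highest weight $-b_{ij}$. This gives the Serre relations. The resulting homomorphism is injective because $\g(B)$ is simple.
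\end{proof}

For a lattice $\Gamma$, write $\Gamma_\Q$ for the quadratic space $\Gamma\otimes\Q$.

\begin{lemma}\label{lattice}
Let $\Gamma$ be an even lattice of signature $(r-1,1)$. If $\Gamma_\Q$ embeds isometrically in $Q_\Q$, then $\Gamma$ embeds isometrically in $Q$. This is the case if either
\begin{enumerate}
\item[(i)] $r\leq7$, or
\item[(ii)] $\Gamma_\Q$ has a positive semidefinite hyperplane whose quotient by its radical embeds in $(E_8)_\Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Add to $\Gamma\subset Q_\Q$ an even lattice spanning its orthogonal complement, and enlarge the sum to a maximal even lattice $M$. The unimodular lattice $Q$ is also maximal, so $M$ and $Q$ are isometric at every prime \cite[91:2]{om}. Thus $M$ is even and unimodular of signature $(9,1)$, and $M\cong Q$ by \cite[Ch.~V]{serre}.

For (i), embed an orthogonal basis of $\Gamma_\Q$ one vector at a time, taking the negative one last. At each step the available space is indefinite of dimension at least $4$. It therefore represents every nonzero rational number, by Meyer's theorem \cite[Ch.~IV]{serre}. In case (ii), $\Gamma_\Q$ is the orthogonal sum of the given quotient and either a negative line or a hyperbolic plane. Each of these two embeds in $U_\Q$.
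\end{proof}

\begin{definition}
A {\em cover} of a labelled diagram $B$ is a simply laced diagram $X$ (multiple edges allowed), partitioned into subdiagrams $O_i$ of finite type, one for each vertex of $B$, with the following property. Regard the vertices of $X$ as simple roots, and let $h_i$ be the sum of the positive roots of $O_i$. Then
$$(h_i,h_i)=2k_i,\qquad (h_i,\gamma)=b_{ij}\quad\text{for all }\gamma\in O_j .$$
We write $\Gamma(X)$ for the root lattice of $X$ modulo its radical.
\end{definition}

The coefficients of $h_i$ sum to $k_i$, so $(h_i,h_j)=b_{ij}k_j$. Let $P$ be the span of the differences of vertices lying in the same block $O_i$. The span of $X$ is the orthogonal direct sum of $P$ and the span of the $h_i$. So if $B$ is Lorentzian and $P$ is positive semidefinite, then $\Gamma(X)$ has signature $(r-1,1)$ for some $r\leq|X|$.

\principle{A} (folding) {\em If $B$ is Lorentzian and has a cover $X$ such that $\Gamma(X)$ embeds in $Q$, then $\g(B)$ embeds in $E_{10}$.}

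The vertices of $X$ become real roots with nonpositive inner products. They may be linearly dependent, as in \cite[Theorem 2.3 and \S2]{pi}. The root vectors for $\pm O_i$ generate a semisimple algebra of type $O_i$. Let $(e_i,h_i,f_i)$ be its principal $\fsl_2$-triple, with $e_i$ supported on $O_i$ and $f_i$ on $-O_i$. The definition of a cover and \eqref{obtuse} give \eqref{rel}, and lemma \ref{recog} applies.

\principle{B} (standard covers) Suppose that $b_{ij}b_{ji}\leq4$ for all $i\neq j$. Let $S$ be the subdiagram formed by the vertices whose label is not $1$. The following constructions give covers, as one checks on each type of edge.
\begin{enumerate}
\item[(a)] {\em Doubling.} Let the labels lie in $\{1,2,4\}$, with no single edge joining two vertices labelled $4$. Replace $S$ by two copies of its underlying graph, retaining a double edge only if its ends are labelled $2$. Join the two copies of each vertex labelled $4$. Join each vertex labelled $1$ to both copies of its neighbours in $S$. The blocks have type $A_1$, $2A_1$ or $A_2$.
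\item[(b)] {\em Tripling.} Let the labels lie in $\{1,3\}$. Replace $S$ by three copies, and join each vertex labelled $1$ to all copies of its neighbours in $S$.
\item[(c)] {\em Sums.} If $X$ covers a diagram, then $p$ disjoint copies of $X$ cover the same diagram with its labels multiplied by $p$. A disjoint union of covers is a cover of the disjoint union.
\end{enumerate}
{\em If $B$ is hyperbolic and its cover by {\rm(a)} or {\rm(b)} has at most $7$ vertices, then $\g(B)$ embeds in $E_{10}$.}

To see this, note that $S$ is a proper subdiagram. So the matrix $N$ on $S$ with $N_{ii}=2$ and $N_{ij}=-\sqrt{b_{ij}b_{ji}}$ is positive semidefinite. In case (b), the form on $P$ is the tensor product of $N$ with the Cartan matrix of $A_2$. In case (a) it is $2M$, where $M_{ii}\in\{2,3\}$ and $N_{ij}\leq M_{ij}\leq0$ for $i\neq j$. Then $x^TMx\geq|x|^TN|x|\geq0$, with $|x|$ taken entrywise. In both cases $P$ is positive semidefinite. Now apply lemma \ref{lattice}(i) and principle {\bf A}.

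\principle{C} (extending a cover) Let $B$ be Lorentzian, $v$ a vertex labelled $1$, and $X_0$ a cover of $B\setminus v$ whose components are of finite or affine type. Let $X_0^\circ$ be obtained from $X_0$ by replacing each affine component by its finite part. {\em If $X_0^\circ$ is the type of a root subsystem of $E_8$, then $\g(B)$ embeds in $E_{10}$.}

Add a vertex $\gamma_v$ to $X_0$, joined by $|b_{vj}|$ edges to every vertex of $O_j$. Since $(h_j,\gamma_v)=k_jb_{vj}=b_{jv}$, the result is a cover $X$ of $B$. The space $P$ lies in the span of $X_0$, so it is positive semidefinite. The image of that span in $\Gamma(X)_\Q$ is a positive semidefinite hyperplane. Modulo its radical, this hyperplane is the span of $X_0^\circ$. Now apply lemma \ref{lattice}(ii) and principle {\bf A}.

\principle{D} (adjoining a root) Let $B$ be Lorentzian and $v$ a vertex labelled $1$. Suppose we are given $e_j,h_j,f_j\in\g$ for $j\neq v$ which satisfy \eqref{rel}, with $h_j\in Q$ of norm $2k_j$ and with $e_j,f_j$ supported on real roots. {\em If there is a real root $\beta$ such that}
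\begin{equation}\label{adjoin}
[\beta,e_j]=b_{vj}e_j,\qquad[\beta,f_j]=-b_{vj}f_j\qquad(j\neq v),
\end{equation}
{\em then $\g(B)$ embeds in $E_{10}$.}

Take $h_v=\beta$, and let $e_v,f_v$ be root vectors for $\pm\beta$ with bracket $\beta$. By invariance, $(h_j,\beta)=b_{vj}(e_j,f_j)=b_{jv}$. By \eqref{obtuse}, $[e_v,f_j]=[e_j,f_v]=0$. So lemma \ref{recog} applies.

If the given elements lie in $\fe_8$, it is enough to satisfy \eqref{adjoin} with a vector $p\in E_8$ of any norm. Indeed, we can take $\beta=p+u$, where $u\in U$ has norm $2-(p,p)$.

\section{Constraints on embeddings}\label{four}
An arbitrary embedding need not visibly respect Cartan subalgebras. The goal of this section is to show that it does so after conjugation. Let $G$ be the group generated by the $\exp(\ad x)$ for real root vectors $x$ of $\g$.

The proof of the next lemma adapts the methods of Kempf \cite{kempf} and Kempf--Ness \cite{kn}. When $x$ is an imaginary root vector, the injectivity statement in step 3 is due to Marquis \cite[Theorem A]{marquis}.

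\begin{lemma}\label{locfin}
Let $L\subset\g$ be a subalgebra with no nonzero finite dimensional quotient and no subalgebra of codimension one. If $y\in L$ acts locally finitely on $L$, then it acts locally finitely on $\g$.
\end{lemma}
\begin{proof}
Let $\fb^\pm$ be the standard Borel subalgebras. For a set $J$ of vertices, let $\fl_J$ be the standard Levi subalgebra, $\fp_J=\fl_J+\fb^-$, and $G_J\subset G$ the subgroup generated by the real root groups of $\fl_J$. Choose $J$ minimal such that some $G$-conjugate of $y$ lies in $\fp_J$. After conjugating $L$, we have $y\in\fp_J$. Let $y_J$ be its component in $\fl_J$.

By minimality, no $G_J$-conjugate of $y_J$ lies in $\fp_{J'}$ with $J'\subsetneq J$. Every element of a finite dimensional reductive algebra lies in a Borel subalgebra. So $J$ is empty, or is $E_8^{(1)}$ (the {\em affine case}), or is the whole diagram (the {\em full case}). In steps 1--4 we exclude the last two cases.

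\smallskip\noindent{\em Step 1: an optimal grading.}
Let $H$ be the set of $\tau\in Q\otimes\R$ with $(\tau,\tau)=-1$ and $(\tau,\delta)>0$. In the affine case, impose also $(\tau,\delta)=1$. The Weyl group of $J$ acts on $H$, and every orbit meets
$$C=\{\tau\in H:(\al_i,\tau)\geq0\text{ for all }i\in J\}$$
(see \cite[\S5.10, \S6.6]{kac}). For $g\in G_J$ and $\tau\in H$, put
$$d(g,\tau)=\max\{(\beta,\tau):\beta\in\supp(gy_J)\}.$$
For each $i\in J$, the support of $gy_J$ contains a positive root involving $\al_i$. Therefore
$$d(g,\tau)\geq\max_{i\in J}\,(\al_i,\tau)>0\qquad(\tau\in C).$$

Take a sequence $(g_m,\tau_m)$ minimizing $d$, with $\tau_m\in C$. By the last inequality, the $\tau_m$ stay in a compact subset of $C$. Since roots have norm at most $2$, the positive roots in the supports of the $g_my_J$ then lie in a fixed finite set. Passing to a subsequence, we may assume that these sets of positive roots are all equal and that $\tau_m\to\tau$. So $d$ attains its minimum $\mu>0$ at $(g_1,\tau)$. Conjugating once more, we assume $g_1=1$.

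Put $\nu=\tau$ in the full case and $\nu=-\delta$ in the affine case, so that $(\nu,\tau)=-1$. Let $\g(j,l)$ be the joint eigenspace of $\nu$ and $\tau$ with eigenvalues $j$ and $l$. It is finite dimensional. Order the pairs $(j,l)$ lexicographically. The leading component $x$ of $y$ lies in $\g(\mu,\mu)$ in the full case, and in $\g(0,\mu)$ in the affine case.

\smallskip\noindent{\em Step 2: a minimal vector.}
Let $*$ be the antilinear anti-involution of $\g$ which fixes $Q$ and interchanges the positive and negative Chevalley generators. The Hermitian form $(z,z'^*)$ is positive definite on the sum of the root spaces \cite[Theorem 11.7]{kac}, and $\ad z^*$ is the adjoint of $\ad z$. Write $\|z\|^2=(z,z^*)$.

The tangent space $T=\{\nu,\tau\}^\perp$ of $H$ at $\tau$ is positive definite. Let $\fs$ be the semisimple algebra generated by the root spaces for $\Phi\cap T$. Let $S\subset G_J$ be its group, and $K$ the compact form of $S$ defined by $*$. The group $R=S\exp(\ad T)$ preserves every $\g(j,l)$, and $R=K\exp(\ad T)K$ by the Cartan decomposition.

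We claim that $0\notin\overline{Rx}$. Otherwise $\exp(\ad\xi_m)u_mx\to0$ for some $\xi_m\in T$ and $u_m\in K$, and we may assume $u_m\to u$. For large $m$, the vector $\xi=\xi_m$ then satisfies $(\beta,\xi)<0$ for all $\beta\in\supp(ux)$. Moving $\tau$ slightly along $H$ in the direction $\xi$ makes $d(u,\tau)$ smaller than $\mu$, a contradiction.

Let $x_0\neq0$ have minimal norm in $\overline{Rx}$. Differentiating the norm shows that $[x_0^*,x_0]\in\g(0,0)$ is orthogonal to $\fs$ and $T$. It thus lies in the span of $\nu$ and $\tau$. Pairing it with these two vectors gives $[x_0^*,x_0]=\mu\|x_0\|^2\nu$. Consequently
\begin{equation}\label{norms}
\|[x_0,z]\|^2=\|[x_0^*,z]\|^2+j\mu\|x_0\|^2\|z\|^2\qquad\text{for }z\in\g(j,l).
\end{equation}

\smallskip\noindent{\em Step 3: injectivity.}
Let $j>0$. The first term on the right of \eqref{norms} is nonnegative, except possibly when $j=\mu$ in the full case. Even then it is nonnegative for $z$ orthogonal to $x_0$, because $[x_0^*,z]$ is then orthogonal to $\tau$. So $\ad x_0$ is injective on $\g(j,l)$, apart from a kernel of dimension at most one in this exceptional space. Rank is constant on $R$-orbits and cannot increase in a limit. Hence the same holds for $\ad x$, and the exceptional kernel is $\C x$.

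\smallskip\noindent{\em Step 4: the contradiction.}
Let $z\in L$ have leading component $\bar z\in\g(j,l)$ with $j>0$. As long as $(\ad x)^m\bar z$ is nonzero, it is the leading component of $(\ad y)^mz$. The latter elements span a finite dimensional space, so $(\ad x)^m\bar z=0$ for some $m$.

In the affine case this contradicts step 3. So no such $z$ exists, and $L\subset\fp_J$. Since $L$ is perfect, its image in $\fl_J$ lies in the derived algebra, which is a central extension of $\fe_8\otimes\C[t,t^{-1}]$. Every evaluation map to $\fe_8$ kills this image. So the image is central, and therefore zero. Thus $L$ lies in the sum of the negative eigenspaces of $\nu$, which contains no nonzero perfect subalgebra. This gives $y=0$, contradicting the minimality of $J$.

In the full case, the last nonzero $(\ad x)^m\bar z$ lies in $\C x$. Comparing degrees gives $m=0$, so $\bar z=cx$. Applying this conclusion to $z-cy$ shows that $z-cy$ has no component of positive degree. Hence the elements of $L$ without components of positive degree form a subalgebra of codimension one, again a contradiction.

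\smallskip\noindent{\em Step 5.}
We have shown that $y$ is conjugate into $\fb^-$. By the Chevalley involution, it is also conjugate into $\fb^+$. The Birkhoff decomposition of $G$ \cite{pk} now shows that $y$ is conjugate into $\fb^+\cap w\fb^-$ for some $w\in W$. This subalgebra is spanned by $\h$ and finitely many real root vectors, so it acts locally finitely.
\end{proof}

\begin{proposition}\label{normal}
Let $B$ be indecomposable, nonsingular and of indefinite type, and suppose there is a nonzero homomorphism $\g(B)\to E_{10}$. Then $B$ is Lorentzian. After conjugation by $G$, the images of the $h_i$ lie in $Q$, and have norms $2mk_i$ for a positive integer $m$.
\end{proposition}
\begin{proof}
Let $L$ be the image, and keep the names $e_i,h_i,f_i$ for its generators. The $h_i$ are linearly independent, and $L$ has no nonzero finite dimensional quotient.

Suppose that $M\subset L$ is a subalgebra of codimension one. As $n\geq2$, it contains a nonzero combination $h$ of the $h_i$. Any such $h$ acts on $L/M$ by a scalar $\lambda$, and $M$ contains all the other eigenspaces of $h$ in $L$. If $\lambda\neq0$, then $M$ contains every $h_i$, and hence every root space of $L$ but one. The missing one must be spanned by a generator, say $e_i$. This is impossible, since $[f_j,[e_j,e_i]]=-b_{ji}e_i$ for a neighbour $j$ of $i$. So $\lambda=0$ for every such $h$. Thus $M$ contains $e_i,f_i,h_i$ whenever $[h,e_i]\neq0$. Repeating this with $h=h_i$ along the connected diagram gives $M=L$, a contradiction.

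By lemma \ref{locfin}, the generators of $L$ act locally finitely on $\g$. So $\g$ is a sum of finite dimensional modules for each triple $(e_i,h_i,f_i)$, and the $h_i$ are simultaneously diagonalizable with integer eigenvalues. By the conjugacy theorem of Peterson and Kac \cite[Theorem 2]{pk}, every $\ad$-diagonalizable subalgebra of $\g$ is $G$-conjugate into $\h$. We may therefore assume $h_i\in\h$, and then $h_i\in Q$ by unimodularity.

Equation \eqref{gram} holds, with integers $\kappa_i=(h_i,h_i)/2$. By connectedness, the $\kappa_i$ are all positive, all negative or all zero. They are not zero, because $Q$ contains no totally isotropic plane. If $h_i$ had negative norm, its eigenspaces would be finite dimensional. But each of the infinitely many irreducible $\fsl_2$-summands of $\g$ has $0$ or $1$ as a weight. So $\kappa_i>0$, the matrix $B$ is symmetrizable, and $\kappa_i=mk_i$. Finally, the span of the $h_i$ is nondegenerate and not positive definite, so it has signature $(n-1,1)$.
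\end{proof}

Keep this notation, and let $J$ be a subdiagram of $B$ of finite type. The rational span of all the $h_i$ contains a vector $\tau$ of negative norm which is orthogonal to $h_j$ for $j\in J$. The subalgebra generated by the $e_j,f_j$ $(j\in J)$ lies in the centralizer $\fz(\tau)$ of $\tau$ in $\g$. Up to $W$ and sign, $\tau$ lies in the fundamental chamber. So $\fz(\tau)$ is conjugate to a standard Levi subalgebra of finite type. Its diagram is therefore contained in one of
\begin{equation}\label{levis}
\begin{gathered}
E_8+A_1,\quad E_7+A_2,\quad E_6+A_3,\quad D_5+A_4,\quad A_5+A_4,\\
A_6+A_2+A_1,\quad A_8+A_1,\quad D_9,\quad A_9 .
\end{gathered}
\end{equation}

\begin{lemma}\label{dyn}
Let $\fs$ be a simple subalgebra of $\fz(\tau)$.
\begin{enumerate}
\item[(i)] $\fs$ is not of type $B_9$ or $C_6$.
\item[(ii)] If $\fs$ is of type $B_3$ or $C_3$, its index is at most $2$.
\item[(iii)] If $\fs$ is of type $C_5$, its index is $1$ and $\fz(\tau)$ has type $A_9$.
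\item[(iv)] If $\fs$ is of type $F_4$, its index is $1$. It lies in an ideal of type $E_6$, $E_7$ or $E_8$, and is conjugate there to the standard $F_4\subset E_6$. Its centralizer in that ideal is, respectively, zero, an $\fsl_2$ of index $3$, or a $G_2$ whose long root spaces are those of the system $A_2=E_6^\perp$.
\end{enumerate}
\end{lemma}
\begin{proof}
None of these types embeds in $A_l$ for $l\leq4$. So $\fs$ lies in a single simple factor of an algebra in \eqref{levis}. For the factors $E_6,E_7,E_8$, the assertions are contained in Dynkin's classification of their simple subalgebras \cite[Table 25]{dynkin}; see also \cite{min} for conjugacy and centralizers.

The other factors lie in $\fsl_{10}$ or $\fso_{18}$. The algebras $B_9$ and $F_4$ have no nontrivial modules of dimension at most $18$. For $C_5$ and $C_6$, the only nontrivial irreducible modules in this range are the symplectic ones of dimensions $10$ and $12$. For $B_3$ they have dimensions $7$ and $8$, and each contributes $2$ to the index in $\fsl_N$. For $C_3$ they are a symplectic module of dimension $6$, contributing $1$, an orthogonal one of dimension $14$, contributing $4$, and a symplectic one of dimension $14$. The index in $\fso_N$ is half that in $\fsl_N$, and symplectic modules occur in orthogonal ones with even multiplicity. The assertions follow.
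\end{proof}

\section{Proof of main result}\label{five}

\noindent{\em Proof of proposition \ref{exist}:}
For each diagram in group I, doubling or tripling gives a cover with at most $7$ vertices. So principle {\bf B} applies.

In group II, let $v$ be the underlined vertex. The constructions (a)--(c) of principle {\bf B} give the cover $X_0$ of $B\setminus v$ printed after the colon. For example, $[2,4,8]$ is $[1,2,4]$ with its labels multiplied by $2$, and doubling turns $[1,2,4]$ into a pentagon. This gives $2A_4^{(1)}$. Except when $X_0=3A_3$, the system $X_0^\circ$ is contained in one of the following subsystems of $E_8$:
$$8A_1,\quad4A_2,\quad2A_4,\quad2D_4,\quad A_8,\quad D_8,\quad E_7,\quad A_5+A_2+A_1 .$$
So principle {\bf C} applies.

When $X_0=3A_3$, form the cover $X$ as in principle {\bf C}. The new vertex is joined either to the three middle vertices or to one end of each $A_3$. Its component orthogonal to $X_0$ has norm $2-3=-1$ or $2-\frac94=-\frac14$. The lattice $A_3=D_3$ has finite index in $\Z^3$. Hence $\Gamma(X)_\Q$ has the form $x_1^2+\dots+x_9^2-x_{10}^2$, as does $Q_\Q$. Lemma \ref{lattice} and principle {\bf A} finish these three cases.

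For group III we use the following subalgebras of $\fe_8$ \cite{dynkin}, with Cartan subalgebras chosen inside $\h$.
\begin{itemize}
\item $G_2\subset E_6$, acting irreducibly in dimension $27$, has index $3$.
\item $G_2\subset\fso_{14}$, given by the adjoint module, has index $4$.
\item $C_3\subset\fso_{14}$, given by the orthogonal module of dimension $14$, has index $2$.
\item $B_4=\fso_9\subset\fsl_9$ has index $2$.
\end{itemize}
Here $\fso_{14}$ has roots $\pm\ep_i\pm\ep_j$ with $i<j\leq7$.

\begin{enumerate}
\item $[\uo,3,9]$ and $[\uo,4,12]$. Realize $B\setminus v$ by $G_2$ of index $3$ or $4$. The coweight lattice of $G_2$ equals its coroot lattice, which lies in $E_8$. So \eqref{adjoin} has a solution $p\in E_8$, and principle {\bf D} applies.

\item $[\uo,2,4,4]$. Realize $B\setminus v$ by $C_3\subset\fso_{14}$. Consider the coweight of $C_3$ with value $1$ on the long simple root and $0$ on the other two. On the module of dimension $14$ it has eigenvalues $\pm1$ three times each, and otherwise $0$. So we may take it to be $\ep_1+\ep_2+\ep_3$. Apply principle {\bf D} with $p=-(\ep_1+\ep_2+\ep_3+\ep_8)\in E_8$.

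\item $[\uo,3,3,9]$ and $(2;2|2,\uo|2,4)$. Here $B\setminus v$ is $G_2^{(1)}$ or $B_4^{(1)}$, and $v$ is attached to the affine vertex $0$. Take $G_2$ of index $k=3$ or $B_4$ of index $k=2$ in $\fe_8$, and let $(e_\theta,h_\theta,f_\theta)$ be the triple of its highest root. In the affine subalgebra $E_8^{(1)}$ put
$$e_0=f_\theta\otimes t,\qquad f_0=e_\theta\otimes t^{-1},\qquad h_0=k\delta-h_\theta .$$
Apply principle {\bf D} with $\beta=\al_{-1}$.

\item $[3,6,2]$. Let $X$ be the cycle $\beta_0,\gamma_1,\dots,\gamma_6$, with pendant vertices $\beta_3$ and $\beta_4$ attached to $\gamma_3$ and $\gamma_4$. The blocks
$$\{\beta_0,\beta_3,\beta_4\},\qquad\{\gamma_1,\gamma_3,\gamma_4,\gamma_6\},\qquad\{\gamma_2,\gamma_5\}$$
make $X$ a cover; the middle one gives the vector $\gamma_1+2\gamma_3+2\gamma_4+\gamma_6$. Let $\delta'$ be the null root of the cycle. The hyperplane $\delta'^\perp$ is spanned by $\delta'$, the $\gamma_i$ and $\beta_3-\beta_4$. Modulo $\delta'$, it embeds isometrically in $(E_8)_\Q$ by
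$$\gamma_i\mapsto\ep_i-\ep_{i+1},\qquad\beta_3-\beta_4\mapsto\tfrac12(-1,-1,-1,1,-1,-1,-1,-3).$$
So $\Gamma(X)$ has signature $(8,1)$. Lemma \ref{lattice}(ii) and principle {\bf A} apply.

\item $[3,12,4]$. Number the vertices $1,2,3$, and realize $2,3$ by $G_2\subset\fso_{14}$. Let $\sigma$ and $\lambda$ be its short and long simple roots. We may assume that $\ep_1,\dots,\ep_7$ restrict to
$$3\sigma+2\lambda,\quad3\sigma+\lambda,\quad2\sigma+\lambda,\quad\sigma+\lambda,\quad\sigma,\quad\lambda,\quad0 .$$
Then $h_2=(0,3,1,-1,2,-3,0,0)$ and $h_3=(1,-1,0,1,-1,2,0,0)$. For $j=2,3$, the elements $e_j$ and $f_j$ are supported in $S_j$ and $-S_j$, where
\begin{align*}
S_2&=\{\ep_2-\ep_3,\ \ep_3-\ep_4,\ \ep_4-\ep_6,\ \ep_5\pm\ep_7\},\\
S_3&=\{\ep_1-\ep_2,\ \ep_4-\ep_5,\ \ep_6\pm\ep_7\}.
\end{align*}
The roots in $S_3$ are orthogonal and sum to $h_3$. So $(e_3,h_3,f_3)$ is a sum of four commuting root triples. Choose $u\in U$ of norm $-2$, and put
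\begin{align*}
\beta_1&=u-\tfrac12(3,1,1,1,1,-1,1,1),\\
\beta_2&=u-\tfrac12(1,3,1,1,1,1,-1,1),\\
\beta_3&=u-(1,1,1,0,0,0,0,-1).
\end{align*}
These are mutually orthogonal real roots. Put $h_1=\beta_1+\beta_2+\beta_3$. One finds $(h_2,\beta_i)=-4$ and $(h_3,\beta_i)=0$. Also $(h_1,\gamma)=-1$ for $\gamma\in S_2$, and $(h_1,\gamma)=0$ for $\gamma\in S_3$. Moreover $(\beta_i,\gamma)\leq0$ for $\gamma\in S_2$. By lemma \ref{recog}, it remains to find a triple $(e_1,h_1,f_1)$, supported on the $\pm\beta_i$, which commutes with $e_3$ and $f_3$.

The roots $\ep_1-\ep_2$, $\beta_1$, $\ep_7-\ep_6$ are simple roots of an $\fsl_4$ with highest root $\beta_2$. The part of $(e_3,h_3,f_3)$ in this $\fsl_4$ has neutral element $\mathrm{diag}(1,-1,-1,1)$. It acts on the first factor of a decomposition $\C^4=\C^2\otimes\C^2$. The second factor gives a commuting triple, supported on $\pm\beta_1,\pm\beta_2$, with neutral element $\mathrm{diag}(1,1,-1,-1)=\beta_1+\beta_2$. Add to it a root triple for $\beta_3$. The sum is as required, because $\beta_3$ is orthogonal to $S_3$, and $\beta_1,\beta_2$ are orthogonal to $\ep_4-\ep_5$ and $\ep_6+\ep_7$. \qed
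\end{enumerate}

\medskip
\noindent{\em Proof of proposition \ref{nonexist}:}
Proposition \ref{normal} excludes the nonsymmetrizable matrices. Let $B$ be in Table \ref{bad}, and suppose we have a nonzero homomorphism, normalized as in that proposition. A connected subdiagram of finite type whose smallest label is $k$ gives a simple subalgebra of index $mk$ in some $\fz(\tau)$.

\begin{enumerate}
\item The diagram $BE_{10}$ contains $B_9$, and $CE_n$ contains $C_6$ for $n\geq7$. This contradicts lemma \ref{dyn}(i).

\item The diagrams $[1,3,3,6]$ and $[3,6,6,2]$ give $B_3$ and $C_3$ of index $3m$. This contradicts lemma \ref{dyn}(ii).

\item The diagrams $[1,2,2,4,4]$ and $[1,2,2,2,4,4]$ give $F_4$ of index $2m$. This contradicts lemma \ref{dyn}(iv).

\item The diagrams $CE_6$ and $[2,2,2,2,1,1]$ consist of $C_5$ and one more vertex $v$. By lemma \ref{dyn}(iii), $m=1$ and $\tau$ is orthogonal to a root lattice $A_9$. This lattice has determinant $10$, so every vector in $\Q\tau$ has norm $-10s^2$ with $s\in\Q$. On the other hand, $h_v/k_v$ has norm $1$ in the first diagram and $2$ in the second. Its projection to the span of the coroots of $C_5$ is minus the third, respectively fifth, fundamental weight. These have norms $\frac32$ and $\frac52$. In both cases the component along $\tau$ has norm $-\frac12$. This is impossible, since $20$ is not a square.

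\item There remains $[2,2,1,1,1,2]$. Number its vertices $1,\dots,6$, and take $J=\{1,2,3,4,6\}$, of type $F_4+A_1$. By lemma \ref{dyn}(iv), $m=1$. After an inner automorphism of $\fz(\tau)$, the elements $e_1,\dots,e_4$ are the standard sums of simple root vectors of an $E_6$.

The sixth $\fsl_2$ has index $2$. It lies in the centralizer of $F_4$ in the derived algebra of $\fz(\tau)$. This is the sum of the algebra in lemma \ref{dyn}(iv) and of ideals of type $A$. In $G_2$ and in type $A$, an $\fsl_2$ of index at most $2$ is conjugate to a sum of orthogonal long root triples. So after a further conjugation, which fixes $F_4$ and $\tau$, we have $h_6=\beta+\beta'$ and $\supp e_6=\{\beta,\beta'\}$. Here $\beta,\beta'$ are real roots orthogonal to each other and to $E_6$. All the $h_i$ still lie in $\h$, since they are combinations of $\tau$ and the $h_j$ with $j\in J$.

The vertices $1,\dots,5$ form $F_4^{(1)}$. Its canonical central element $c$ is a nonzero isotropic vector of $Q$. It commutes with $e_1,\dots,e_4$, so it is orthogonal to $E_6$. Since $e_6$ is an eigenvector of $c$, it is also orthogonal to $\beta-\beta'$. The lattice $Q\cap c^\perp$ modulo its radical is even, unimodular and positive definite of rank $8$, so it is $E_8$. In it, $\beta-\beta'$ gives a vector of norm $4$ orthogonal to a root system $E_6$. But the orthogonal complement of $E_6$ in $E_8$ is $A_2$, which has no vector of norm $4$. \qed
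\end{enumerate}

The method is not confined to hyperbolic diagrams. A symmetric matrix is a cover of itself. So lemma \ref{lattice}(i), principle {\bf A} and proposition \ref{normal} give the following: if $B$ is symmetric, indecomposable, nonsingular, indefinite and of rank at most $7$, then $\g(B)$ embeds in $E_{10}$ if and only if $B$ has exactly one negative eigenvalue.

\section{Diagrams of rank two}
For $a\geq b$ and $ab>4$, let $H(a,b)$ be the algebra with matrix $\left[\begin{smallmatrix}2&-b\\-a&2\end{smallmatrix}\right]$. All the $H(a,a)$ embed in $E_{10}$ \cite{fn,vis}. For $a\neq b$ the situation is as follows.

\begin{theorem}\label{ranktwo}
\begin{enumerate}
\item[(i)] If $H(a,b)$ embeds in $E_{10}$, then $a/b$ is a quotient of two positive integers which are at most $1241$.
\item[(ii)] If $k$ is the index of an $\fsl_2$ in $\fe_8$, for instance if $1\leq k\leq16$, then $H(kb,b)$ embeds for every $b$ with $kb^2>4$.
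\item[(iii)] $H(1241b,b)$ embeds if and only if $1241b^2-4$ is a perfect square. There are infinitely many such $b$.
\item[(iv)] There is a finite list of tuples $(\kappa_1,\kappa_2,r,F)$, with $\kappa_1,\kappa_2,r$ integers and $F$ a rational quadratic form, having the following property. For $ab\geq1241^2$, the algebra $H(a,b)$ embeds if and only if, for some tuple in the list,
$$a\kappa_1=b\kappa_2\equiv r\pmod{\kappa_1\kappa_2}$$
and $F$ represents $4-ab$ over $\Q$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Normalize an embedding by proposition \ref{normal}, and let $\kappa_i=(h_i,h_i)/2$. Then $N:=-(h_1,h_2)=a\kappa_1=b\kappa_2$. Each of the two triples lies in some $\fz(\tau)$. In a semisimple algebra, the largest index of an $\fsl_2$ is attained by the principal one and by no other. For the algebras in \eqref{levis}, the principal indices are
$$1241,\ 403,\ 166,\ 80,\ 55,\ 61,\ 121,\ 408,\ 165 .$$
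Hence $\kappa_i\leq1241$.

(ii) By the Bala--Carter theory \cite[Ch.~8]{cm}, we may assume that the triple $(e,h,f)$ lies in a standard Levi subalgebra of $\fe_8$, on whose simple roots $h$ takes only the values $0$ and $2$. Let $p$ be $-b$ times the sum of the fundamental weights of $E_8$ belonging to those simple roots where the value is $2$. Then $[p,e]=-be$ and $[p,f]=bf$, and principle {\bf D} applies. The values $k\leq16$ all occur in \cite{dynkin}.

(iii) An embedding must have $\kappa_1=1$ and $\kappa_2=1241$. The second triple is then principal in $\fz(\tau)$, which has type $E_8+A_1$. This root lattice has determinant $2$, so the vectors in $\Q\tau$ have norms $-2s^2$ with $s\in\Q$. The component of $h_1$ along $\tau$ has norm $(4-1241b^2)/2$. Hence $1241b^2-4$ is a square.

Conversely, cover the second vertex by a single block $E_8+A_1$, and extend the cover as in principle {\bf C}. The space $\Gamma(X)_\Q$ is the sum of $(E_8)_\Q$ and two lines with norms $2$ and $(4-1241b^2)/2$. If $1241b^2-4$ is a square, this space is isometric to $Q_\Q$. Lemma \ref{lattice} and principle {\bf A} then apply. Finally,
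$$33995032^2+1=1241\cdot965005^2,$$
so $b=1930010$ is a solution. The odd powers of the corresponding unit of $\Z[\sqrt{1241}]$ give infinitely many.

(iv) Given a normalized embedding, put $S_i=\supp e_i\cup-\supp f_i$. By \eqref{support}, each $\beta\in S_i$ is a real root of the form $h_i/\kappa_i+v_\beta$, where $v_\beta\in\fa^\perp$ is rational and has norm less than $2$. The set $S_i$ lies in a finite simply laced root system of rank at most $9$, so its size is bounded. The inner products of the $v_\beta$ lie in $(\kappa_1\kappa_2)^{-1}\Z$ and have absolute value less than $2$. Hence there are finitely many possibilities for $\kappa_1$, $\kappa_2$ and the Gram matrix of the $v_\beta$, indexed by $S_1\sqcup S_2$. For each possibility which occurs, fix one embedding.

To this embedding attach the following tuple. Let $r=N$, and let $P$ be the rational span of the $v_\beta$. Let $F$ be $2/\kappa_2$ times the form on the orthogonal complement of $P+\Q h_1$ in $Q_\Q$. For $\beta\in S_1$ and $\gamma\in S_2$ we have
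\begin{equation}\label{cross}
(\beta,\gamma)=(v_\beta,v_\gamma)-\frac{N}{\kappa_1\kappa_2}.
\end{equation}
So the Gram matrix determines $r$ modulo $\kappa_1\kappa_2$. It also determines $F$, by Witt's theorem. The component of $h_2$ orthogonal to $h_1$ has norm $(4-ab)\kappa_2/2$. This proves that the conditions are necessary.

Conversely, let $(a',b')$ satisfy the conditions for this tuple, with $a'b'\geq1241^2$, and put $N'=a'\kappa_1$. Choose a rational vector $u$ orthogonal to $P$ and $h_1$, of norm $(4-a'b')\kappa_2/2$. Put
$$h_1'=h_1,\qquad h_2'=u-\frac{N'}{2\kappa_1}h_1,\qquad\beta'=h_i'/\kappa_i+v_\beta\quad(\beta\in S_i).$$
By \eqref{cross} and the congruence, the $\beta'$ span an even lattice. By lemma \ref{lattice}, we may move it isometrically into $Q$.

The vector $h_i=[e_i,f_i]$ lies in the span of $S_i$. The map $\beta\mapsto\beta'$ is an isometry on the root lattice generated by $S_i$, and it sends $h_i$ to $h_i'$. It lifts to an isomorphism of the corresponding semisimple subalgebras. This carries $(e_i,h_i,f_i)$ to a triple $(e_i',h_i',f_i')$ supported on the $\pm\beta'$. Since $N'/(\kappa_1\kappa_2)=\sqrt{a'b'/(\kappa_1\kappa_2)}\geq1$, the analogue of \eqref{cross} gives $(\beta',\gamma')<1$ for $\beta\in S_1$ and $\gamma\in S_2$. These inner products are integers, so \eqref{obtuse} applies. Thus \eqref{rel} holds for the matrix of $H(a',b')$, and lemma \ref{recog} gives the embedding.
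\end{proof}

We have not computed the list in (iv). Nor have we decided all of the finitely many pairs with $ab<1241^2$. Part (iii) shows that an explicit classification in rank $2$ must involve Pell equations.

\begin{thebibliography}{99}

\bibitem{class} L. Carbone, S. Chung, L. Cobbs, R. McRae, D. Nandi, Y. Naqvi and D. Penta, Classification of hyperbolic Dynkin diagrams, root lengths and Weyl group orbits, {\em J. Phys. A} 43 (2010), 155209.

\bibitem{pi} L. Carbone, K. N. Raghavan, B. Ransingh, K. Roy and S. Viswanath, $\pi$-systems of symmetrizable Kac-Moody algebras, arXiv:1902.06413.

\bibitem{cm} D. H. Collingwood and W. M. McGovern, {\em Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem{dynkin} E. B. Dynkin, Semisimple subalgebras of semisimple Lie algebras, {\em Amer. Math. Soc. Transl.} (2) 6 (1957), 111--244.

\bibitem{fn} A. J. Feingold and H. Nicolai, Subalgebras of hyperbolic Kac-Moody algebras, {\em Contemp. Math.} 343 (2004), 97--114.

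\bibitem{ft} A. Felikson and P. Tumarkin, Hyperbolic subalgebras of hyperbolic Kac-Moody algebras, arXiv:1012.1046.

\bibitem{kac} V. G. Kac, {\em Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem{kempf} G. Kempf, Instability in invariant theory, {\em Ann. of Math.} 108 (1978), 299--316.

\bibitem{kn} G. Kempf and L. Ness, The length of vectors in representation spaces, {\em Lecture Notes in Math.} 732, Springer, 1979, 233--243.

\bibitem{marquis} T. Marquis, On the structure of Kac-Moody algebras, {\em Canad. J. Math.} 73 (2021), 1124--1152.

\bibitem{min} A. N. Minchenko, The semisimple subalgebras of exceptional Lie algebras, {\em Trans. Moscow Math. Soc.} 67 (2006), 225--259.

\bibitem{naito} S. Naito, On regular subalgebras of Kac-Moody algebras and their associated invariant forms. Symmetrizable case, {\em J. Math. Soc. Japan} 44 (1992), 157--177.

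\bibitem{om} O. T. O'Meara, {\em Introduction to quadratic forms}, Springer, 1963.

\bibitem{pk} D. H. Peterson and V. G. Kac, Infinite flag varieties and conjugacy theorems, {\em Proc. Nat. Acad. Sci. USA} 80 (1983), 1778--1782.

\bibitem{rrv} K. N. Raghavan, K. Roy and S. Viswanath, On $\pi$-systems of symmetrizable Kac-Moody algebras, arXiv:2605.00469.

\bibitem{serre} J.-P. Serre, {\em A course in arithmetic}, Springer, 1973.

\bibitem{vis} S. Viswanath, Embeddings of hyperbolic Kac-Moody algebras into $E_{10}$, {\em Lett. Math. Phys.} 83 (2008), 139--148; arXiv:0801.2586.

\end{thebibliography}
\end{document}
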